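\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}{{}_\circ^\circ}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Space-time and worldsheet constructions]{An equivalence of the
space-time and worldsheet constructions for arbitrary lattice
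isometries and arbitrary worldsheets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barron, Huang and Lepowsky identified the ``space-time'' and
``worldsheet'' constructions of twisted modules for an even lattice and
a permutation of its orthogonal summands. We extend the worldsheet
construction, and the explicit isomorphism, to every positive-definite
integral lattice and every lift of every isometry. We then replace the
covering $t\mapsto t^k$ by an arbitrary worldsheet. For a pointed
compact Riemann surface of any genus, with any monodromy in the group of
lifts of isometries, we give an explicit isomorphism between the
conformal blocks of the space-time twisted modules and a space of theta
functions on a Prym variety of the covering surface. The monodromy group
may be nonabelian or infinite. As a consequence, we obtain a closed
formula for the dimensions of all these spaces.
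\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Two explicit methods of constructing twisted modules apply to lattice
vertex operator algebras. The ``space-time'' method of \cite{L},
\cite{FLM}, \cite{DL} starts from an isometry $\nu$ of a lattice $L$ and
builds twisted vertex operators out of the eigenspaces of $\nu$. The
``worldsheet'' method of \cite{BDM} starts from an untwisted module and
makes the change of variable $x=t^k$, producing a module for a $k$-th
tensor power twisted by a cyclic permutation. Barron, Huang and
Lepowsky \cite{BHL} gave an explicit isomorphism between the results when
$L$ is an orthogonal sum of copies of an even lattice $K$ and $\nu$
permutes the copies. Their theorem is special on both sides: the
isometry is a permutation, and the worldsheet is the covering $x=t^k$.
In this paper we remove both restrictions.

First, let $L$ be any positive-definite integral lattice and $g$ any
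lift of any isometry of $L$. We show that the formula of \cite{BDM},
applied to free fields whose charges need not be integral, constructs
the $g$-twisted $V_L$-modules, and we write down the isomorphism with the
space-time construction (Theorem \ref{local}). This contains the theorem
of \cite{BHL}. It also covers odd $K$ and cycles of even length, where
Barron and Vander Werf \cite{BV} observed that the usual lift of the
isometry is not the permutation automorphism.

Second, let $X$ be a compact Riemann surface of genus $\gamma$ with $n$
marked points, and let the fundamental group of the punctured surface
act on $V_L$ by arbitrary lifts of isometries. Its image $G$ in $O(L)$
determines a branched covering $\Sigma\to X$, the worldsheet. Place a
space-time twisted module at each marked point. Our main result, Theorem
\ref{global}, is an explicit isomorphism between the resulting space of
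conformal blocks and a space of theta functions constructed on $\Sigma$.
Let $A=L^*/L$, and let $\nu_1,\dots,\nu_n\in G$ be the local
monodromies. For even $L$ and irreducible modules, we deduce that the
space of conformal blocks has dimension
\begin{equation}\label{intro}
|A^G|\;|A|^{\gamma-1}\prod_{i=1}^n|(1-\nu_i)A|^{1/2}
\end{equation}
if a certain character of $A^G$ is trivial, and is zero otherwise.
Theorem \ref{dimension} gives this together with the odd case.

Covering surfaces and Prym theta functions have long been used by
physicists to compute correlators of twist fields; see \cite{DFMS},
\cite{Z}, \cite{DVV}, \cite{GM}. The relation between untwisted abelian
conformal blocks and theta functions is also well known (\cite{KNTY},
\cite{BD}, \cite{BL}), and our formula (\ref{Phi}) is modeled on the
tau-function formula of that theory. Twisted conformal blocks were
defined in \cite{FS}. The closest mathematical result known to us is
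Gui's \cite{G}, which identifies genus-zero permutation-twisted conformal
blocks for tensor powers of a general vertex operator algebra with
untwisted conformal blocks on a covering. We treat only lattices, but
allow all isometries and all genera.

Fusion rules for $\nu=-1$ appear in \cite{ADL}, and a twisted Verlinde
formula for cyclic groups appears in \cite{JS}. Fixed-point subalgebras
of strongly rational vertex operator algebras under finite groups are
now known to be strongly rational \cite{R}. So for even $L$ and a finite
group of automorphisms, fusion rules can also be approached by the
categorical methods of \cite{BJ} and \cite{DM}, and (\ref{intro}) is the
number that these methods lead one to expect. We use neither rationality
nor factorization. We determine the conformal blocks themselves, and we
include odd lattices and infinite monodromy groups.

Section \ref{st} recalls the space-time construction. Section \ref{ws}
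gives the worldsheet construction for an arbitrary isometry and compares
the two. Section \ref{surface} gives the worldsheet construction over a
Riemann surface, Section \ref{iso} proves the main theorem, and Section
\ref{dim} computes the dimension. We assume throughout that the monodromy
consists of lifts of isometries, since otherwise there is no space-time
lattice on the surface. For an even lattice without roots, every
automorphism of $V_L$ is such a lift \cite{DN}. For other lattices we do
not treat general monodromy in $\operatorname{Aut}V_L$.

\medskip
\noindent{\bf Notation.} We write $|\alpha|^2=\la\alpha,\alpha\ra$.
Invariants and coinvariants under a group or an isometry are denoted by
superscripts and subscripts, as in $L^G$ and $L_G$. Modules are
$\Z/2\Z$-graded, and tensor products follow the Koszul sign rule. For even
$L$ these signs may be ignored.

\subsection{Free fields and changes of variable}

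Let $\kk$ be a finite-dimensional complex vector space with a
nondegenerate symmetric form. Let $F_\kk$ be the Fock space generated by
the $\kappa(-m)$, for $\kappa\in\kk$ and $m>0$, and let
$V_\kk=F_\kk\otimes\C[\kk]$. Denote by $\cY(w,t)$ the usual normally
ordered vertex operators on $V_\kk$, with no cocycle. Thus
\[
\cY(e^\kappa,t)=\exp\Bigl(\sum_{m>0}\frac{\kappa(-m)}{m}t^m\Bigr)
\exp\Bigl(-\sum_{m>0}\frac{\kappa(m)}{m}t^{-m}\Bigr)e^\kappa t^{\kappa(0)}.
\]
For $\kappa_1,\dots,\kappa_l\in\kk$, consider the power series
\begin{align}\label{v}
v(\kappa;z)&=\prod_{r<s}(z_r-z_s)^{-\la\kappa_r,\kappa_s\ra}\,
\cY(e^{\kappa_1},z_1)\cdots\cY(e^{\kappa_l},z_l){\bf 1}\\
&=\exp\Bigl(\sum_r\sum_{m>0}\frac{\kappa_r(-m)}{m}z_r^m\Bigr)
e^{\kappa_1+\dots+\kappa_l}.\nonumber
\end{align}
Its vertex operator is
\begin{equation}\label{Yv}
\cY(v(\kappa;z),t)=\no\,\textstyle\prod_r\cY(e^{\kappa_r},t+z_r)\,\no .
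\end{equation}
A change of variable $\rho(z)=\rho_1z+\rho_2z^2+\cdots$ acts by an
operator $\mathcal R(\rho)$ built from the $L(j)$ with $j\ge0$ (\cite{H},
\cite{FB}). Since $e^\kappa$ is primary, conjugation by $\mathcal R(\rho)$
sends $\cY(e^\kappa,z)$ to
$\rho'(z)^{|\kappa|^2/2}\cY(e^\kappa,\rho(z))$. Hence
\begin{equation}\label{change}
\mathcal R(\rho)v(\kappa;z)=\prod_r\rho'(z_r)^{|\kappa_r|^2/2}
\prod_{r<s}\Bigl(\frac{\rho(z_r)-\rho(z_s)}{z_r-z_s}\Bigr)^{\la\kappa_r,\kappa_s\ra}
v(\kappa;\rho(z)).
\end{equation}
For $\rho(z)=t(1+z/t^k)^{1/k}-t$ we write $\mathcal R(\rho)=\mathcal E(t)$.
This is the operator $\Delta_k(t^k)$ of \cite{BDM}, called
$\mathcal E_f(t)$ in \cite{BHL}.

\subsection{Lattice vertex operator superalgebras}

Let $L$ be a positive-definite integral lattice. Put $\h=\C\otimes L$,
$\h_\R=\R\otimes L$ and $A=L^*/L$. Let $\hat L$ be the central extension of
$L$ by $\C^\times$ with commutator
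$(-1)^{\la\alpha,\beta\ra+|\alpha|^2|\beta|^2}$. The images in $L$ of
$a,a',a_r\in\hat L$ are always denoted $\alpha,\alpha',\alpha_r$. The vertex
operator superalgebra $V_L=F_\h\otimes\C\{L\}$ is generated by the vectors
$\iota(a)$, which have parity $|\alpha|^2$. Define $v(a;z)$ as in
(\ref{v}), with $\iota(a_r)$ in place of $e^{\kappa_r}$. The coefficients of
these series span $V_L$, and (\ref{change}) holds for them.

Let $O(\hat L)$ be the group of automorphisms of $\hat L$ that fix
$\C^\times$ pointwise and cover an isometry. It is an extension of $O(L)$ by
$\operatorname{Hom}(L,\C^\times)$, and it acts on $V_L$ by semisimple
automorphisms.

\section{The ``space-time'' construction of $g$-twisted $V_L$-modules}\label{st}

\subsection{The setting}

Let $g\in O(\hat L)$ cover $\nu$, with $\nu^k=1$. Put $\eta=e^{-2\pi i/k}$
and $t=x^{1/k}$, and similarly $t'=x'^{1/k}$ and $t_r=x_r^{1/k}$. Our
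convention for twisted modules is $Y(gv,x)=Y(v,e^{2\pi i}x)$. Let $h_{(m)}$
be the projection of $h\in\h$ to the eigenspace $\h_{(m)}$ on which
$\nu=\eta^m$. The twisted Heisenberg algebra has generators
$h(m)=h_{(km)}(m)$, for $m\in\frac1k\Z$, with
$[h(m),h'(m')]=m\la h_{(km)},h'\ra\delta_{m+m',0}$. Let $S[\nu]$ be its Fock
space. Set
\[
b_\alpha=\tfrac12\bigl(|\alpha_{(0)}|^2-|\alpha|^2\bigr),\qquad
\sigma(\alpha,\beta)=k^{-\la\alpha,\beta\ra}
\prod_{j=1}^{k-1}(1-\eta^{-j})^{\la\nu^j\alpha,\beta\ra},
\]
and
\begin{align}\label{P}
P_{\alpha,\beta}(x,x')&=\prod_{j=0}^{k-1}(t-\eta^{-j}t')^{\la\nu^j\alpha,\beta\ra}\\
&=x^{\la\alpha_{(0)},\beta\ra}\exp\Bigl(-\sum_{0<m\in\frac1k\Z}
\frac{\la\alpha_{(km)},\beta\ra}{m}\Bigl(\frac{x'}{x}\Bigr)^m\Bigr).\nonumber
\end{align}
The quotient $P_{\alpha,\beta}(x,x')/(x-x')^{\la\alpha,\beta\ra}$ is regular
at $t=t'=1$, with value $\sigma(\alpha,\beta)$. None of these quantities
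depends on the choice of the period $k$.

A {\it $g$-vacuum space} is a superspace
$\Omega=\bigoplus_{\lambda\in\h_{(0)}}\Omega_\lambda$ with the following
structure. The operator $h(0)$ acts on $\Omega_\lambda$ as
$\la h,\lambda\ra$, and we call $\lambda$ the {\it charge}. For $a\in\hat L$
there is an invertible operator $U_a$ of parity $|\alpha|^2$, with $U_a=a$
for $a\in\C^\times$, such that
\begin{gather}
U_a\Omega_\lambda=\Omega_{\lambda+\alpha_{(0)}},\qquad
U_aU_{a'}=\sigma(\alpha,\alpha')^{-1}U_{aa'},\label{U1}\\
U_{ga}=U_a\,e^{2\pi i(b_\alpha+\alpha(0))}.\label{U2}
\end{gather}
On $M(\Omega)=S[\nu]\otimes\Omega$, define $h(x)=\sum_mh(m)x^{-m-1}$ and
\begin{gather*}
\Gamma^\pm_\alpha(x)=\exp\Bigl(\mp\sum_{m>0}\frac{\alpha(\pm m)}{m}x^{\mp m}\Bigr),\\
Y(a,x)=x^{b_\alpha}U_a\,x^{\alpha(0)}\,\Gamma^-_\alpha(x)\Gamma^+_\alpha(x).
\end{gather*}
By (\ref{P}),
\begin{multline}\label{product}
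Y(a_1,x_1)\cdots Y(a_l,x_l)\\
=\prod_{r<s}P_{\alpha_r,\alpha_s}(x_r,x_s)\;U_{a_1}\cdots U_{a_l}
\prod_rx_r^{b_{\alpha_r}+\alpha_r(0)}
\prod_r\Gamma^-_{\alpha_r}(x_r)\prod_r\Gamma^+_{\alpha_r}(x_r).
\end{multline}
The right-hand side gives a meaning to the substitution in the formula
\begin{equation}\label{descendants}
Y(v(a;z),x)=\Bigl[\prod_{r<s}(x_r-x_s)^{-\la\alpha_r,\alpha_s\ra}\,
Y(a_1,x_1)\cdots Y(a_l,x_l)\Bigr]_{x_r=x+z_r},
\end{equation}
which expresses the associativity of twisted vertex operators.

We use the following known result, in the normalization of
\cite[Section 4]{BK}.

\begin{thm}[\cite{L}, \cite{FLM}, \cite{DL}, \cite{BK}, \cite{Li}]\label{known}
Irreducible $g$-vacuum spaces exist. For every $g$-vacuum space $\Omega$,
formula {\rm(\ref{descendants})} defines a linear map $v\mapsto Y(v,x)$ on
$V_L$. These fields on $M(\Omega)$ are mutually local and satisfy
$Y(gv,x)=Y(v,e^{2\pi i}x)$. If $g$ has finite order, the $M(\Omega)$ are
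exactly the weak $g$-twisted $V_L$-modules on which the $h(0)$ act
semisimply and the Heisenberg algebra acts completely reducibly. These
include all ordinary $g$-twisted modules, and $\Omega$ is recovered as the
common kernel of the $h(m)$ with $m>0$.
\end{thm}

The theorem is usually stated for a standard lift $\hat\nu$. Any $g$ is
conjugate under $\operatorname{Hom}(L,\C^\times)$ to $\hat\nu e^{2\pi ih(0)}$
for some $h\in\h_{(0)}$. Composing $Y$ with Li's operator $\Delta(h,x)$,
which multiplies $v(a;z)$ by $\prod_r(x+z_r)^{\la h,\alpha_r\ra}$, shifts all
charges by $h$ and gives the statement for $g$. This is the shifted
construction of \cite[Section 10]{L}. When $g$ has infinite order, we take
the $M(\Omega)$ as our $g$-twisted modules.

\subsection{Irreducible vacuum spaces}

We record some standard facts (cf.\ \cite{L}, \cite{BK}) in the form needed
in Section \ref{dim}. Put
\[
N=\{\alpha\in L\mid\alpha_{(0)}=0\},\qquad R=L\cap(1-\nu)L^*.
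\]
For each $\xi\in\h_\R$ with $(1-\nu)\xi\in L$, choose $a_\xi\in\hat L$ over
$(1-\nu)\xi$, and set $D_\xi=U_{a_\xi}e^{2\pi i\xi(0)}$.

\begin{lem}\label{vacuum}
{\rm(a)} We have $D_\xi U_a=\pm e^{2\pi i\la\xi,\alpha\ra}U_aD_\xi$, where the
sign is the Koszul sign. The operators $D_\xi D_{\xi'}D_{\xi+\xi'}^{-1}$, and
the $D_\xi$ with $\xi\in L$, are scalars independent of $\Omega$.

{\rm(b)} Let $\Omega$ be irreducible. Then $D_\xi$ is a scalar for
$\xi\in L^*$. The charges form one coset of
$\{\alpha_{(0)}\mid\alpha\in L\}$, and each charge space has dimension $d$,
where
\[
d^2=\varepsilon(\nu)\,[N:R].
\]
Here $\varepsilon(\nu)=1$ if $[N:R]$ is a square, which is always so for
even $L$, and $\varepsilon(\nu)=2$ otherwise.

{\rm(c)} For $\mu\in L^*$ there is a $g$-vacuum space $\Omega^\mu$,
irreducible if $\Omega$ is, in which the charges are shifted by $\mu_{(0)}$
and each $D_\xi$ is multiplied by $e^{2\pi i\la\mu,\xi\ra}$.
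\end{lem}

\begin{proof}
(a) By (\ref{U1}),
$U_aU_{a'}=\pm\prod_{j=0}^{k-1}(-\eta^j)^{\la\nu^j\alpha,\alpha'\ra}U_{a'}U_a$.
If $\alpha=(1-\nu)\xi$, then $\sum_j\nu^j\alpha=0$ and
$\sum_jj\nu^j\alpha=k(\xi_{(0)}-\xi)$, so the product equals
$e^{2\pi i\la\xi-\xi_{(0)},\alpha'\ra}$. The operator $e^{2\pi i\xi(0)}$
supplies the remaining factor. The other assertions follow from
(\ref{U1}) and (\ref{U2}).

(b) For $\xi\in L^*$ the norm $|(1-\nu)\xi|^2=2\la\xi,(1-\nu)\xi\ra$ is even.
So $D_\xi$ is even and central, and it is a scalar by Schur's lemma. The
$U_a$ permute the charge spaces transitively, and each charge space is
irreducible under the $U_a$ with $\alpha\in N$. By (a), the radical of the
supercommutator on $N$ is $R$. A charge space is therefore an irreducible
module for a twisted group superalgebra of $N/R$ with supercenter $\C$.
Such a superalgebra is of type $M(p|q)$ or $Q(p)$, and then $d^2=[N:R]$ or
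$d^2=2[N:R]$, respectively.

(c) Choose $\kappa$ with $(1-\nu^{-1})\kappa=\mu-\mu_{(0)}$. Shift the charges
by $\mu_{(0)}$ and multiply $U_a$ by $e^{2\pi i\la\kappa,\alpha\ra}$. Relation
(\ref{U2}) is preserved because $\la\mu,\alpha\ra\in\Z$.
\end{proof}

\section{The ``worldsheet'' construction for an arbitrary isometry}\label{ws}

A {\it frame} for $\nu$ is a linear map $\psi:\h\to\kk$ such that
\[
h\mapsto(h^0,\dots,h^{k-1}),\qquad h^j=\psi(\nu^jh),
\]
is an isometric embedding of $\h$ in $\kk^k$. This embedding carries $\nu$
to the cyclic shift, and it induces an embedding
$V_\h\to V_\kk^{\otimes k}$. Frames always exist: take $\kk=\h$ and
$\psi=k^{-1/2}$. For any frame,
\begin{gather}
\sum_j\eta^{-jm}h^j=k\psi(h_{(m)}),\qquad
\sum_j\la\alpha^j,\beta^{j-p}\ra=\la\nu^p\alpha,\beta\ra,\label{frame1}\\
k\la\psi h,\psi h'\ra=\la h,h'\ra\quad\text{for }h\in\h_{(m)},\ h'\in\h_{(-m)}.\label{frame2}
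\end{gather}

Following \cite{BDM}, we attach to
$w_0\otimes\dots\otimes w_{k-1}\in V_\kk^{\otimes k}$ the product of untwisted
operators
\begin{equation}\label{bdm}
\cY(\mathcal E(s_0)w_0,s_0)\cdots\cY(\mathcal E(s_{k-1})w_{k-1},s_{k-1}),
\end{equation}
evaluated at the $k$ preimages $s_j=\eta^jt$ of $x$. To make this precise,
let $w_j\in F_\kk\otimes e^{\alpha^j}$, and let (\ref{bdm}) act on
$F_\kk\otimes e^{k\psi(\lambda)}$, where $\lambda\in\h_{(0)}$. Each matrix
coefficient is the product of
\[
\prod_j(ks_j^{k-1})^{-|\alpha^j|^2/2}s_j^{\la\alpha^j,k\psi\lambda\ra}
\prod_{j<j'}(s_j-s_{j'})^{\la\alpha^j,\alpha^{j'}\ra}
\]
and a rational function with poles only at $s_j=0$ and $s_j=s_{j'}$. At
$s_j=\eta^jt$, the displayed factor is $x^{b_\alpha+\la\alpha,\lambda\ra}$
times a nonzero constant, by (\ref{frame1}) and (\ref{frame2}). The
constant depends on a choice of branches, and we discard it. For
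$p\in F_\h$ we obtain in this way a field $X_\lambda(p\otimes e^\alpha,x)$ on
$F_\kk$. Given a $g$-vacuum space $\Omega$, put
$\cW(\Omega)=F_\kk\otimes\Omega$ and
\[
Y_{\rm ws}(p\otimes\iota(a),x)=X_\lambda(p\otimes e^\alpha,x)\otimes U_a
\quad\text{on }F_\kk\otimes\Omega_\lambda .
\]

Let $S'\subset F_\kk$ be the polynomial algebra on the $\kappa(-m)$ with $m>0$
and $\kappa\perp\psi(\h_{(m)})$. Define
$\cF:M(\Omega)\otimes S'\to\cW(\Omega)$ by
\[
\cF\Bigl(\prod_rh_r(-m_r/k)\,u\otimes p\Bigr)
=\prod_r\psi(h_r)(-m_r)\,p\otimes u
\]
for $h_r\in\h_{(-m_r)}$, $u\in\Omega$ and $p\in S'$.

\begin{thm}\label{local}
For every $L$, every $g\in O(\hat L)$, every frame and every $g$-vacuum
space $\Omega$, the map $\cF$ is a linear isomorphism, and
\[
Y_{\rm ws}(v,x)\,\cF=\cF\,(Y(v,x)\otimes1)\qquad\text{for all }v\in V_L.
\]
Thus $\cW(\Omega)$ is a $g$-twisted $V_L$-module, and $\cF$ identifies the
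space-time module $M(\Omega)$ with the submodule generated by
$1\otimes\Omega$. This submodule is all of $\cW(\Omega)$ if
$\dim\h_{(m)}=\dim\kk$ for every $m$.
\end{thm}

\begin{proof}
By (\ref{frame2}), $\kk=\psi(\h_{(-m)})\oplus\psi(\h_{(m)})^\perp$. Hence $\cF$
is bijective, and it carries $h(m/k)\otimes1$ to $\psi(h_{(m)})(m)$ for every
integer $m\neq0$.

It suffices to treat $v=v(a;z)$. Put $x_r=x+z_r$. The image of
$v(\alpha;z)$ in $V_\kk^{\otimes k}$ is $\bigotimes_jv(\alpha^j;z)$. By
(\ref{change}) and (\ref{Yv}), the $j$-th factor in (\ref{bdm}) becomes a
constant times
\[
\prod_rt_r^{(1-k)|\alpha_r^j|^2/2}
\prod_{r<s}\Bigl(\frac{t_r-t_s}{x_r-x_s}\Bigr)^{\la\alpha_r^j,\alpha_s^j\ra}
\;\no\,\prod_r\cY(e^{\alpha_r^j},\eta^jt_r)\,\no .
\]
Normally ordering the product over $j$ gives the further factors
$(\eta^jt_r-\eta^{j'}t_s)^{\la\alpha_r^j,\alpha_s^{j'}\ra}$, for $j<j'$ and
all $r,s$. By the first identity in (\ref{frame1}), the normally ordered
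exponentials correspond under $\cF$ to
$\prod_r\Gamma^-_{\alpha_r}(x_r)\prod_r\Gamma^+_{\alpha_r}(x_r)$.

We now collect the scalar factors, up to constants. Those that involve a
single index $r$ give $x_r^{b_{\alpha_r}+\la\alpha_r,\lambda\ra}$, as above.
By the second identity in (\ref{frame1}), those that involve a pair $r<s$
give
\[
(x_r-x_s)^{-\la\alpha_r,\alpha_s\ra}
\prod_{j,p}(t_r-\eta^{-p}t_s)^{\la\alpha_r^j,\alpha_s^{j-p}\ra}
=\frac{P_{\alpha_r,\alpha_s}(x_r,x_s)}{(x_r-x_s)^{\la\alpha_r,\alpha_s\ra}}.
\]
Comparing with (\ref{product}) and (\ref{descendants}), we see that the two
operators agree on vectors of charge $\lambda$ up to a factor independent
of $z$. At $z=0$ both correspond to $Y(a_1\cdots a_l,x)$, by the
normalization of $X_\lambda$. So the factor is $1$.
\end{proof}

\begin{cor}\label{perm}
Let $L$ be the orthogonal sum of $k$ copies of an integral lattice $K$, and
let $g$ be the cyclic permutation of $V_K^{\otimes k}$. Take
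$\kk=\C\otimes K$, with $\psi$ the first projection. Let $F_\kk\otimes\Omega$
be an irreducible $V_K$-module, parity-twisted if $K$ is odd and $k$ is
even. The $g$-twisted module constructed on it in \cite{BDM}, \cite{Ba} or
\cite{BV} is $\cW(\Omega)$, and $\cF$ is an isomorphism from $M(\Omega)$ onto
it.
\end{cor}

\begin{proof}
Here $S'=\C$. In each of these constructions the currents are given by
(\ref{bdm}), so $h(m/k)$ acts as $\psi(h_{(m)})(m)$. By Theorem \ref{known},
$\Omega$ is a $g$-vacuum space and $\cF$ is an isomorphism from $M(\Omega)$
onto the given module. By Theorem \ref{local}, its vertex operators are the
$Y_{\rm ws}(v,x)$.
\end{proof}

\begin{rema}
For even $K$ and the module $V_K$, the charges are the
$\frac1k(\alpha,\dots,\alpha)$ with $\alpha\in K$, each with multiplicity one.
Since $N=(1-\nu)L$, relations (\ref{U1}) and (\ref{U2}) allow only one such
vacuum space, which is the space $U_T$ of \cite{BHL}. The map $\cF$ sends
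$(\alpha,0,\dots,0)(m/k)$ to $\frac1k\alpha(m)$. So we recover Theorems 4.2
and 5.1 of \cite{BHL}.
\end{rema}

\section{The ``worldsheet'' construction over a Riemann surface}\label{surface}

\subsection{The setting}

Let $X$ be a compact connected Riemann surface of genus $\gamma$. Let
$p_1,\dots,p_n$, with $n\ge1$, be the centers of disjoint coordinate discs
$|x_i|<2$. Let $o_i$ be the point $x_i=1$, and put
$X^\circ=X\setminus\{p_1,\dots,p_n\}$. We drop the index on $x_i$ when the
disc is clear, and we take $\log x_i=0$ at $o_i$. If $L$ is odd, fix a spin
structure on $X$ and square roots $dx_i^{1/2}$.

Fix a local system on $X^\circ$ with fiber $\hat L$ and arbitrary monodromy
in $O(\hat L)$. Identify the fibers at the $o_i$ with $\hat L$ by means of
chosen paths from $o_1$. Transport along a path $c$ from $o_i$ to $o_j$ is
written $a\mapsto ca$. Let $g_i$ be the transport along the positively
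oriented circle $\ell_i$ given by $|x_i|=1$, and let $\nu_i$ be its image in
$O(L)$. Let $G\subset O(L)$ be the image of the monodromy group, and take
$k=|G|$. Denote by $\cL$, $\cL^*$, $\cH_\R$ and $\cH$ the associated local
systems with fibers $L$, $L^*$, $\h_\R$ and $\h$.

Let $\Omega_i$ be a $g_i$-vacuum space, and put
\[
M=M(\Omega_1)\otimes\dots\otimes M(\Omega_n),\qquad
\Omega=\Omega_1\otimes\dots\otimes\Omega_n .
\]
Operators on the $i$-th factor are written $Y_i$, $U_a^{(i)}$ and
$D_\xi^{(i)}$. The space $\Omega$ is graded by charges
$\lambda=(\lambda_i)\in\bigoplus_i\h^{\nu_i}$. We call $\lambda$ {\it neutral}
if $\sum_i\lambda_i\perp\h^G$. We write $\alpha[i]$ for the charge whose $i$-th
entry is the projection of $\alpha$ to $\h^{\nu_i}$ and whose other entries
are zero.

Let $\mathcal V$ be the bundle on $X^\circ$ with fiber $V_L$ that is glued by
the operators $\mathcal R(\rho)$ and by the local system. As in \cite{FS}, a
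linear functional $\Phi:M\to\C$ is a {\it conformal block} if, for every
$w\in M$, the $n$ series $v\mapsto\Phi(Y_i(v,x_i)w)$ are the expansions of a
single holomorphic section of $\mathcal V^*$ on $X^\circ$. We impose no
parity on $\Phi$. Since $\iota(a)$ is primary, every conformal block has the
following property.

\medskip
\noindent$(*)$ For all $a$, $w$ and $i$, the series
$\Phi(Y_i(a,x_i)w)\,dx_i^{|\alpha|^2/2}$ converges on the punctured disc and
continues analytically along every path in $X^\circ$. Its continuation along
a path $c$ from $o_i$ to $o_j$ is $\Phi(Y_j(ca,x_j)w)\,dx_j^{|\alpha|^2/2}$.
\medskip

The next lemma is a form of the propagation of conformal blocks (cf.\
\cite{FB}).

\begin{lem}\label{propagation}
A functional $\Phi$ satisfying $(*)$ is a conformal block. Moreover, for
$u\in\Omega$ and $\alpha_r\in L$, the power series
\[
\Phi(\Gamma^-_{\alpha_1}(x_1)\cdots\Gamma^-_{\alpha_l}(x_l)u)\in\C[[t_1,\dots,t_l]],
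\]
with all the operators acting at $p_1$, converges when all $|t_r|^k<2$.
\end{lem}

\begin{proof}
Fix $w$ of a single charge, and fix the norms $|\alpha_r|^2$. The $\iota(a)$ of
the $r$-th norm span a local system of finite rank. Consider the
holomorphic differentials of degree $|\alpha_r|^2/2$ on $X^\circ$ with values
in its dual. Those whose exponents at the $p_i$ have real parts above a
given bound form a finite-dimensional space $\mathcal S_r$, because they are
sections of a vector bundle on $X$.

Let $\phi$ be a nonconstant meromorphic function on $X$ with no pole in
$X^\circ$. Put $\Psi=\prod_{r<s}(\phi(y_r)-\phi(y_s))^m$ with $m$ large.
Consider the family of series
\[
\Psi\cdot\Phi(Y_{i_1}(a_1,x_1)\cdots Y_{i_l}(a_l,x_l)w),
\]
indexed by the $i_r$ and $a_r$, where $x_r$ is the coordinate of $y_r$ at
$p_{i_r}$. By locality, the operators can be permuted up to sign. Moving the
$r$-th operator to the right shows that the exponents of $x_r$ have a
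uniform lower bound. Moving it to the left and using $(*)$ shows that each
coefficient in the other variables belongs to a fixed space $\mathcal S_r$.
Hence the family is the expansion of an element of
$\mathcal S_1\otimes\dots\otimes\mathcal S_l$. Dividing by $\Psi$, we obtain a
meromorphic section $F$ on $(X^\circ)^l$ whose iterated expansions are the
series $\Phi(Y_{i_1}\cdots Y_{i_l}w)$. It does not depend on $\phi$. Since
$\phi$ can be chosen to take distinct values at any given distinct points,
$F$ is holomorphic off the diagonals.

At $(p_1,\dots,p_1)$, formula (\ref{product}) writes $F$ as the product of
$\prod_{r<s}P_{\alpha_r,\alpha_s}$, a monomial, and a formal power series
$F_0(t_1,\dots,t_l)$. A formal power series that is a quotient of convergent
series is convergent. So near this point, $F$ has order at least
$\la\alpha_r,\alpha_s\ra$ along $y_r=y_s$, for every choice of the $a_r$. The
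diagonal $y_r=y_s$ is connected, so this bound holds everywhere on it. The
factors of $P_{\alpha_r,\alpha_s}$ correspond to the branches of this
diagonal and have exactly these orders. Therefore $F_0$ is holomorphic on
the whole product of punctured discs, and its Taylor series converges on
the polydisc. Taking $w\in\Omega$ gives the second assertion, since the
$U_a$ are invertible.

Now let $x$ be any local coordinate on $X^\circ$. We have shown that
$\prod_{r<s}(x_r-x_s)^{-\la\alpha_r,\alpha_s\ra}F$ is holomorphic near the
small diagonal. Assign to $v(a;z)$ its Taylor expansion at $x_r=x+z_r$. Since
$F$ has degree $|\alpha_r|^2/2$ in $y_r$, formula (\ref{change}) shows that
these values transform as the values of a section of $\mathcal V^*$. Near
$p_i$ they equal $\Phi(Y_i(v(a;z),x_i)w)$, by (\ref{descendants}). In
particular they satisfy, near $p_1$, every linear relation among the
coefficients of the $v(a;z)$. By analytic continuation they do so
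everywhere, and thus they define the required section.
\end{proof}

\subsection{Free fields on the covering}

Let $\Sigma\to X$ be the connected branched Galois covering with group $G$
that trivializes $\cL$. An $\cH$-valued function or form on $X^\circ$ is the
same as a $G$-invariant $\h$-valued one on the preimage of $X^\circ$. We call
it holomorphic or meromorphic at $p_i$ if it is so on $\Sigma$. Put
\[
W=\{\text{holomorphic $\cH$-valued $1$-forms on }X\},\qquad E=W^*.
\]

Let $B_\Sigma$ be the Schiffer kernel of $\Sigma$. In terms of the normalized
fundamental bidifferential $B_0$, the normalized holomorphic differentials
$v_j$ and the period matrix $\Pi$ (see \cite{F}), it is
$B_0-\pi\sum(\operatorname{Im}\Pi)^{-1}_{jj'}v_jv_{j'}$. It is symmetric and
does not depend on the homology basis, so it is $G$-invariant. Its only
singularity is $ds\,ds'/(s-s')^2$ on the diagonal. Its period along a cycle
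$c$, regarded as a linear function on the Lie algebra of
$\operatorname{Jac}\Sigma$, is
\begin{equation}\label{schiffer}
\int_cB_\Sigma=-\pi H_\Sigma(\,\cdot\,,c).
\end{equation}
Here $H_\Sigma$ is the positive-definite Hermitian form of the principal
polarization.

For $\alpha\in\cH_y$ and $\beta\in\cH_{y'}$, fix a point $\tilde y$ over $y$,
and put
\[
B(\alpha,y;\beta,y')=\sum_{\tilde y'\mapsto y'}
\la\alpha_{\tilde y},\beta_{\tilde y'}\ra\,B_\Sigma(\tilde y,\tilde y'),
\]
where $\alpha_{\tilde y}\in\h$ represents $\alpha$ at $\tilde y$. This
symmetric kernel does not depend on $\tilde y$. By (\ref{P}), on the product
of the discs at $p_i$ and $p_j$ we have
\begin{equation}\label{Breg}
B(\alpha,y;\beta,y')=\delta_{ij}\,d_xd_{x'}\log P_{\alpha,\beta}(x,x')
+B^{\rm reg}(\alpha,y;\beta,y'),
\end{equation}
with $B^{\rm reg}$ holomorphic.

For neutral $\lambda$, the residue theorem on $\Sigma$ allows an $\cH$-valued
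form $\omega_\lambda$ whose only singularities are $\lambda_i\,dx_i/x_i$ at the
$p_i$. We choose such forms to depend linearly on $\lambda$.

Let $c$ be a path in $X^\circ$, which may start or end at marked points, and
let $\alpha$ be a flat section of $\cH$ along $c$. Define
$\cA_{c,\alpha}\in E$ and an $\cH$-valued form $B_{c,\alpha}$ by
\[
\cA_{c,\alpha}(\vartheta)=\int_c\la\alpha,\vartheta\ra,\qquad
B_{c,\alpha}=\int_{y'\in c}B(\,\cdot\,;\alpha,y').
\]
The form $B_{c,\alpha}$ is meromorphic. Its only poles are simple, with
residue $\alpha$ at the end of $c$ and $-\alpha$ at the start. At a marked
point $p_i$, the residue is projected to $\h^{\nu_i}$.

Let $\cK$ be the space of polar parts $f=(f_i)$, where
$f_i=\sum_{m>0}f_{i,m}x_i^{-m}$ is a finite sum over $m\in\frac1k\Z$ and
$\nu_if_{i,m}=\eta^{-km}f_{i,m}$. Put $J(f)=\sum_{i,m}f_{i,m}(-m)$, with the
$i$-th summand acting on the $i$-th factor. This identifies $M$ with
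$S(\cK)\otimes\Omega$. Set
\[
(\vartheta,f)=\sum_i\operatorname{Res}_{p_i}\la\vartheta,f_i\ra,\qquad
Q(f,f')=\sum_{i,j}\operatorname{Res}_{p_i}\operatorname{Res}_{p_j}
B^{\rm reg}(f_i,y;f'_j,y').
\]
Let $[f]\in E$ be the restriction of $(\,\cdot\,,f)$ to $W$. The map
$f\mapsto[f]$ is onto, since a holomorphic form is determined by its
expansions.

Let $\cT$ be the space of linear maps $u\mapsto\Theta_u$ from $\Omega$ to the
entire functions on $E$ that vanish on all nonneutral charges. For
$\Theta\in\cT$, define a functional $\Phi_\Theta$ on $M$ by the generating
function
\begin{equation}\label{Phi}
\Phi_\Theta(e^{J(f)}u)=\exp\bigl(\tfrac12Q(f,f)+(\omega_\lambda,f)\bigr)\,\Theta_u([f])
\end{equation}
for $u\in\Omega_\lambda$ with $\lambda$ neutral, and by zero on the other
charges. The map $\Theta\mapsto\Phi_\Theta$ is injective.

\subsection{Moving a vertex operator on the worldsheet}

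Let $\tilde X_i$ be the universal cover of $X^\circ$ based at $o_i$. We prolong
paths from $o_i$ to $p_i$ along the real $x_i$-axis. Then a point
$y\in\tilde X_i$ gives a path from $p_i$, and hence $\cA_{y,\alpha}$ and
$B_{y,\alpha}$.

Let $y$ be near $p_i$, with coordinate $x$. Define a series $f_{\alpha,x}$ with
coefficients in $\cK$ by $e^{J(f_{\alpha,x})}=\Gamma_\alpha^-(x)$, acting at
$p_i$. For any $\vartheta$ holomorphic at $p_i$ we have
$(\vartheta,f_{\alpha,x})=\int_{p_i}^y\la\alpha,\vartheta\ra$. From this,
(\ref{P}) and (\ref{Breg}), we get
\[
[f_{\alpha,x}]=\cA_{y,\alpha},\qquad
(B_{y,\alpha},f)=Q(f_{\alpha,x},f)-\la\alpha,f_i(x)\ra .
\]
Also $\Gamma^+_\alpha(x)e^{J(f)}u=e^{-\la\alpha,f_i(x)\ra}e^{J(f)}u$. So if
$U_a^{(i)}u$ has neutral charge $\lambda$, then
\begin{multline}\label{one}
\Phi_\Theta(Y_i(a,x)e^{J(f)}u)\,dx^{|\alpha|^2/2}\\
=Z_{\alpha,\lambda}(y)\exp\bigl(\tfrac12Q(f,f)+(\omega_\lambda+B_{y,\alpha},f)\bigr)\,
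\Theta_{U_a^{(i)}u}([f]+\cA_{y,\alpha}),
\end{multline}
where
\begin{equation}\label{Z}
Z_{\alpha,\lambda}(y)=x^{b_\alpha+\la\alpha,\lambda_i-\alpha_{(0)}\ra}
\exp\bigl(\tfrac12Q(f_{\alpha,x},f_{\alpha,x})+(\omega_\lambda,f_{\alpha,x})\bigr)\,
dx^{|\alpha|^2/2}.
\end{equation}

We claim that
\begin{equation}\label{ode}
d\log\frac{Z_{\alpha,\lambda}(y)}{dx^{|\alpha|^2/2}}
=\Bigl[\la\alpha,\omega_\lambda+B_{y,\alpha}\ra(y')
-|\alpha|^2\frac{dx'}{x'-x}\Bigr]_{y'=y}.
\end{equation}
The terms that involve $\lambda$ or $B^{\rm reg}$ agree on the two sides. What
remains on the right is the value at $x'=x$ of
\[
d_{x'}\log\frac{P_{\alpha,\alpha}(x',x)}{(x'-x)^{|\alpha|^2}}
-|\alpha_{(0)}|^2\frac{dx'}{x'}.
\]
The quotient here is symmetric and homogeneous of degree $2b_\alpha$. So this
value is $(b_\alpha-|\alpha_{(0)}|^2)\,dx/x$, which proves the claim. When $x$ is
replaced by another coordinate $\tilde x$, both sides of (\ref{ode}) change by
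$-\frac12|\alpha|^2d\log(d\tilde x/dx)$. Hence $Z_{\alpha,\lambda}$ extends to
a nowhere vanishing holomorphic differential on $\tilde X_i$ that satisfies
(\ref{ode}) in every coordinate. It follows that (\ref{one}) extends to
$\tilde X_i$.

Let $c$ be a path from $o_i$ to $o_j$, and put
\[
\lambda'=\lambda-\alpha[i]+(c\alpha)[j],\qquad
\vartheta_{c,\alpha}=\omega_{\alpha[i]-(c\alpha)[j]}+B_{c,\alpha}.
\]
The residues cancel, so $\vartheta_{c,\alpha}\in W$ is a linear function on $E$.
Let $y\in\tilde X_i$ be the path $c$ followed by $y^*\in\tilde X_j$. Then
\begin{equation}\label{shift}
\cA_{y,\alpha}=\cA_{y^*,c\alpha}+\cA_{c,\alpha},\qquad
\omega_\lambda+B_{y,\alpha}=\omega_{\lambda'}+B_{y^*,c\alpha}+\vartheta_{c,\alpha}.
\end{equation}
By (\ref{ode}), there is a constant $\kappa_{c,\alpha}(\lambda)\neq0$ such that
\begin{equation}\label{kappa}
Z_{\alpha,\lambda}(y)=\kappa_{c,\alpha}(\lambda)\,
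e^{\vartheta_{c,\alpha}(\cA_{y^*,c\alpha})}\,Z_{c\alpha,\lambda'}(y^*).
\end{equation}
This constant is determined by the worldsheet and does not depend on the
$\Omega_i$. Define an invertible operator $T_{c,\alpha}$ on $\cT$ by
\begin{equation}\label{T}
(T_{c,\alpha}\Theta)_{U^{(j)}_{ca}u}(\zeta)
=\kappa_{c,\alpha}(\lambda)\,e^{\vartheta_{c,\alpha}(\zeta)}\,
\Theta_{U_a^{(i)}u}(\zeta+\cA_{c,\alpha})\qquad(\zeta\in E).
\end{equation}
It does not depend on the choice of $a$ over $\alpha$.

Let $C$ be the compact surface obtained from $X$ by removing the discs
$|x_i|<1$. Put $O=\{o_1,\dots,o_n\}$ and
\[
\Lambda=H_1(C,\partial C;\cL).
\]

\begin{lem}\label{action}
{\rm(a)} The continuation of $\Phi_\Theta(Y_i(a,x_i)w)\,dx_i^{|\alpha|^2/2}$
along $c$ is
\[
\Phi_{T_{c,\alpha}\Theta}(Y_j(ca,x_j)w)\,dx_j^{|\alpha|^2/2}.
\]
This property, for all $w$, characterizes $T_{c,\alpha}\Theta$.

{\rm(b)} The assignment $c\otimes\alpha\mapsto T_{c,\alpha}$ defines an action
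of $\Lambda$ on $\cT$.
\end{lem}

\begin{proof}
For (a), substitute (\ref{shift}) and (\ref{kappa}) in (\ref{one}). Uniqueness
holds because (\ref{one}) determines $\Theta$.

For (b), let $U_a^{(i)}U_{a'}^{(i')}u$ have neutral charge $\lambda$. The
computation that gave (\ref{one}) shows that the two-point function
\[
\Phi_\Theta(Y_i(a,x)Y_{i'}(a',x')e^{J(f)}u)\,dx^{|\alpha|^2/2}dx'^{|\alpha'|^2/2}
\]
is equal to
\begin{multline*}
\mathcal P(y,y')Z_{\alpha,\lambda}(y)Z_{\alpha',\lambda}(y')
\exp\bigl(\tfrac12Q(f,f)+(\omega_\lambda+B_{y,\alpha}+B_{y',\alpha'},f)\bigr)\\
\cdot\Theta_{U_a^{(i)}U_{a'}^{(i')}u}([f]+\cA_{y,\alpha}+\cA_{y',\alpha'}),
\end{multline*}
where
\[
\mathcal P(y,y')=e^{Q(f_{\alpha,x},f_{\alpha',x'})}
\bigl(P_{\alpha,\alpha'}(x,x')(xx')^{-\la\alpha_{(0)},\alpha'\ra}\bigr)^{\delta_{ii'}}.
\]
By (\ref{Breg}),
$d\log\mathcal P=\la\alpha,B_{y',\alpha'}\ra(y)+\la\alpha',B_{y,\alpha}\ra(y')$.
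This is a closed meromorphic form on the simply connected manifold
$\tilde X_i\times\tilde X_{i'}$. Its poles are simple, and its residues are
inner products of lattice vectors, hence integers. So $\mathcal P$ and the
two-point function extend to single-valued meromorphic objects on
$\tilde X_i\times\tilde X_{i'}$. The two-point function determines $\Theta$.
By locality, it is symmetric in the two insertions up to the Koszul sign.

Keep $y'$ close to $p_{i'}$, expand in $x'$, and apply (a) to each coefficient.
This shows that continuation in $y$ along $c$ gives the two-point function of
$T_{c,\alpha}\Theta$ with $ca$ inserted at $p_j$. By symmetry, the analogous
statement holds for continuation in $y'$ along a path $c'$. The order of the
two continuations does not matter, so $T_{c,\alpha}$ and $T_{c',\alpha'}$
commute.

Now take $c'=c$. The leading coefficient of the two-point function on the
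diagonal is the one-point function of $aa'$. Hence
$T_{c,\alpha}T_{c,\alpha'}=T_{c,\alpha+\alpha'}$. By (a), the operators are also
compatible with homotopy and concatenation of paths. The surface $C$ retracts
onto a graph with vertex set $O$, so $H_1(C,O;\cL)$ is a direct sum of copies
of $L$, one for each edge. We therefore have an action of this group. The
classes $\ell_i\otimes\alpha$ act trivially, because
$Y_i(a,e^{2\pi i}x)=Y_i(g_ia,x)$. The quotient by these classes is $\Lambda$.
\end{proof}

\subsection{Theta functions}\label{theta}

The space of invariants $\cT^\Lambda$ is the result of the worldsheet
construction. We now show that it consists of theta functions.

For $\mathbf c\in H_1(C,O;\cL)$, define $\cA_{\mathbf c}$, $B_{\mathbf c}$ and
$\vartheta_{\mathbf c}$ by additivity. Choose $a_i\in\hat L$ over the
components of $-\partial\mathbf c\in L^n$, and put
$U_{\mathbf c}=\prod_iU^{(i)}_{a_i}$, an even operator. Composing operators
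(\ref{T}), we find that for $u\in\Omega_\lambda$ with $\lambda$ neutral,
\begin{equation}\label{Tc}
(T_{\mathbf c}\Theta)_u(\zeta)=\kappa_{\mathbf c}
\exp\Bigl(\int_{\mathbf c}\omega_\lambda+\vartheta_{\mathbf c}(\zeta)\Bigr)\,
\Theta_{U_{\mathbf c}u}(\zeta+\cA_{\mathbf c}).
\end{equation}
Here $\kappa_{\mathbf c}$ depends neither on $\lambda$ nor on the $\Omega_i$. The
integral is regularized by omitting $\lambda_i\,dx_i/x_i$ on the segments between
$p_i$ and $o_i$. The dependence on $\lambda$ is read off from (\ref{Z}) and
(\ref{kappa}): with this regularization,
$Z_{\alpha,\lambda}(y)=Z_{\alpha,0}(y)\exp\int_{p_i}^y\la\alpha,\omega_\lambda\ra$.

Let $\Lambda_0\subset\Lambda$ be the subgroup that does not move charges. It is
the preimage of the torsion subgroup under the boundary map
$\Lambda\to H_0(\partial C;\cL)=\bigoplus_iL_{\nu_i}$. Thus
$\R\otimes\Lambda_0$ is the image of $H_1(C;\cH_\R)$ in
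$H_1(C,\partial C;\cH_\R)$, and it carries the intersection form.

For $\mathbf c\in\Lambda_0$, the sum of the lifts of $\mathbf c$ to $\Sigma$ is
a cycle. This transfer identifies $\R\otimes\Lambda_0$ with
$H_1(\Sigma;\h_\R)^G$, and it multiplies periods and intersection numbers by
$|G|$. By Hodge theory on $\Sigma$, the map $\cA$ therefore identifies
$\bar\Lambda_0=\Lambda_0/\tors\Lambda$ with a full lattice in $E$. The torus
$E/\bar\Lambda_0$ is isogenous to the Prym variety, that is, to the identity
component of $(L\otimes\operatorname{Jac}\Sigma)^G$.

Let $H$ be the form on $E$ that corresponds to
$|G|^{-1}\la\cdot,\cdot\ra\otimes H_\Sigma$. It is positive definite and
Hermitian, and $\operatorname{Im}H$ is the intersection form up to sign. By
(\ref{schiffer}), for $\mathbf c\in\Lambda_0$ we have
$\vartheta_{\mathbf c}=B_{\mathbf c}=-\pi H(\,\cdot\,,\cA_{\mathbf c})$. Regard
the restriction of $\Theta$ to $\Omega_\lambda$ as a map
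$\Theta^\lambda:E\to\Omega_\lambda^*$. Invariance under $\Lambda_0$ then reads
\begin{equation}\label{quasi}
\Theta^\lambda(\zeta+\cA_{\mathbf c})
=e^{\pi H(\zeta,\cA_{\mathbf c})}\,\varrho_\lambda(\mathbf c)\,\Theta^\lambda(\zeta),
\end{equation}
with constant invertible operators $\varrho_\lambda(\mathbf c)$. This is the
functional equation of a vector-valued theta function.

\section{An explicit isomorphism between the two constructions}\label{iso}

We can now prove the main result.

\begin{thm}\label{global}
Let $L$ be a positive-definite integral lattice, and let $X$ be a pointed
compact Riemann surface with arbitrary monodromy in $O(\hat L)$. For any
space-time twisted modules $M(\Omega_1),\dots,M(\Omega_n)$, the map
$\Theta\mapsto\Phi_\Theta$ of {\rm(\ref{Phi})} is an isomorphism from the
space $\cT^\Lambda$ of theta functions onto the space of conformal blocks.
\end{thm}

\begin{proof}
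By Lemma \ref{action}, $\Phi_\Theta$ satisfies $(*)$ if and only if $\Theta$ is
$\Lambda$-invariant. By Lemma \ref{propagation}, $(*)$ is equivalent to being a
conformal block. It remains to show that every conformal block $\Phi$ equals
$\Phi_\Theta$ for some $\Theta\in\cT$.

{\it Step 1: $\Theta$ exists as a formal power series.} For $u\in\Omega_\lambda$,
put $\Phi_u(f)=\Phi(e^{J(f)}u)$. We argue degree by degree in $f$. The vectors
$h(-1){\bf 1}$ are primary of weight one. So the series
$h\mapsto\Phi(h(x_i)e^{J(f)}u)\,dx_i$ are the expansions of an $\cH$-valued
$1$-form $\mathcal J_f$ that is holomorphic on $X^\circ$. By the Heisenberg
relations, its polar part at $p_i$ is
$(\lambda_i\,dx_i/x_i-df_i)\Phi_u(f)$, and
\[
(\mathcal J_f,f')=\partial_{f'}\Phi_u(f)\qquad\text{for }f'\in\cK .
\]
The residue theorem for $\la h,\mathcal J_f\ra$, with $h\in\h^G$, shows that
$\Phi_u=0$ unless $\lambda$ is neutral.

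Let $\lambda$ be neutral, and put
$Bf=\sum_j\operatorname{Res}_{y'=p_j}B(\,\cdot\,;f_j,y')$. By (\ref{P}) and
(\ref{Breg}), this form has polar parts $-df_i$, and $(Bf,f')=Q(f,f')$. Hence
$\mathcal J_f-\Phi_u(f)(\omega_\lambda+Bf)$ lies in $W$. Pairing it with any
$f'$ such that $[f']=0$ gives
\[
\partial_{f'}\Bigl(e^{-\frac12Q(f,f)-(\omega_\lambda,f)}\,\Phi_u(f)\Bigr)=0 .
\]
So (\ref{Phi}) holds for a unique formal power series $\Theta_u$ on $E$, which
depends linearly on $u$.

{\it Step 2: $\Theta_u$ is entire.} Let $e=\dim E$. For $y$ in the disc at
$p_1$, write $\cA_\alpha(t)=\cA_{y,\alpha}$. The derivatives $\cA_\alpha'(t)$,
for $\alpha\in L$ and $|t|^k<2$, span $E$, since a form annihilated by all of
them vanishes. Choose $\alpha_r$ and $t_r^0$, for $1\le r\le e$, such that the
$\cA'_{\alpha_r}(t_r^0)$ form a basis. Put
\[
\cA(t,t')=\sum_r\bigl(\cA_{\alpha_r}(t_r)-\cA_{\alpha_r}(t'_r)\bigr).
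\]
For a positive integer $m$, substitute
$f=m\sum_r(f_{\alpha_r,x_r}-f_{\alpha_r,x'_r})$ in (\ref{Phi}). The exponential
factor is holomorphic and nowhere zero on the polydisc
$|t_r|^k,|t_r'|^k<2$. By Lemma \ref{propagation}, applied to the vectors
$\pm m\alpha_r$, the formal series $\Theta_u(m\cA(t,t'))$ therefore converges
on this polydisc. Call its sum $F_m$. The polydisc does not depend on $m$.

Let $\mathfrak a$ be the ideal generated by the $t_r-t'_r$, and let
$\Theta_u^{\le l}$ be the Taylor polynomial of $\Theta_u$ of degree $l$. The
components of $\cA(t,t')$ lie in $\mathfrak a$. So the Taylor series at the
origin of $F_m-\Theta_u^{\le l}(m\cA)$ lies in $\mathfrak a^{l+1}$. This
holomorphic function thus vanishes to order $l+1$ along the whole diagonal
$t=t'$. Since $l$ is arbitrary, the Taylor series of $F_m(t,t^0)$ at $t=t^0$
is $\Theta_u(m\cA(t,t^0))$.

The map $t\mapsto\cA(t,t^0)$ has a holomorphic inverse $t(\zeta)$, with
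$t(0)=t^0$, on some ball $\|\zeta\|<r_0$ that does not depend on $m$. Then
$\Theta_u(m\zeta)$ is the Taylor series of $F_m(t(\zeta),t^0)$, which is
holomorphic on this ball. So $\Theta_u$ converges on the ball of radius $mr_0$
for every $m$.
\end{proof}

\section{The dimension of the space of conformal blocks}\label{dim}

In this section the $\Omega_i$ are irreducible. We write $N_i$, $R_i$ and $d_i$
for the objects of Lemma \ref{vacuum} attached to $\nu_i$.

\subsection{The selection rule}

Let $\TT=(\h_\R/L)^G=H_2(C,\partial C;\cH_\R/\cL)$. This compact group contains
$A^G$. For $\xi\in\h_\R$ representing an element of $\TT$, put
\[
\mathbf c(\xi)=\sum_i\ell_i\otimes\xi\in H_1(C,O;\cH_\R).
\]
Modulo $\cL$ this is the boundary of $[C]\otimes\xi$, so
$\mathbf c(\xi)\in H_1(C,O;\cL)$. Up to sign, its image in $\Lambda$ is the
image of $\xi$ under the connecting homomorphism for
$0\to\cL\to\cH_\R\to\cH_\R/\cL\to0$. We obtain an isomorphism
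\begin{equation}\label{pi0}
\pi_0(\TT)\simeq\tors\Lambda .
\end{equation}

For $\mathbf c=\mathbf c(\xi)$ we have $\cA_{\mathbf c}=0$ and
$\vartheta_{\mathbf c}=0$. The components of $-\partial\mathbf c$ are the
$(1-\nu_i)\xi$, and
$\int_{\mathbf c}\omega_\lambda=2\pi i\sum_j\la\xi,\lambda_j\ra$. So (\ref{Tc})
becomes
\[
(T_{\mathbf c(\xi)}\Theta)_u=\Theta_{\tau(\xi)u},\qquad\text{where}\quad
\tau(\xi)=\kappa_{\mathbf c(\xi)}\prod_iD^{(i)}_\xi .
\]
The operator $\tau(\xi)$ is even and is defined on all of $\Omega$.

\begin{lem}\label{tau}
The map $\tau$ is a representation of $\TT$ on $\Omega$, and
\begin{equation}\label{tauU}
\tau(\xi)U_a^{(j)}\tau(\xi)^{-1}=e^{2\pi i\la\xi,\alpha\ra}U_a^{(j)}.
\end{equation}
The subgroup $A^G$ acts by a character $\chi_M$. Replacing one $\Omega_j$ by
$\Omega_j^\mu$ multiplies $\chi_M$ by $e^{2\pi i\la\mu,\cdot\ra}$. If
$\chi_M=1$, then $\Omega$ has a neutral charge.
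\end{lem}

\begin{proof}
By Lemma \ref{vacuum}(a), the operators
$\tau(\xi)\tau(\xi')\tau(\xi+\xi')^{-1}$, and the $\tau(\xi)$ with $\xi\in L$, are
scalars independent of the $\Omega_j$. By Lemma \ref{action}, they equal $1$
provided that some choice of the $\Omega_j$ has a neutral charge.

To find such a choice, let $\lambda$ be any charge of $\Omega$, and let
$\alpha\in L^G$. Then (\ref{U2}) gives
$g_ja=e^{2\pi i\la\alpha,\lambda_j\ra}a$. These scalars are the local
monodromies of a rank-one local system on $X^\circ$, so their product is $1$.
Thus $\sum_j\lambda_j$ pairs integrally with $L^G$. As $L^G$ is primitive in $L$,
there is $\mu\in L^*$ with $\mu+\sum_j\lambda_j\perp\h^G$. Replacing $\Omega_1$
by $\Omega_1^\mu$ produces a neutral charge.

Formula (\ref{tauU}) and the next two assertions follow from Lemma
\ref{vacuum}. Finally, for $\xi\in\h_\R^G$ we have $\mathbf c(\xi)=0$, so
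$\tau(\xi)$ acts on $\Omega_\lambda$ as $e^{2\pi i\sum_j\la\xi,\lambda_j\ra}$. If
$\chi_M=1$, then $\sum_j\lambda_j$ pairs integrally with $(L^*)^G$. Hence
$\lambda+\alpha[1]$ is neutral for some $\alpha\in L$.
\end{proof}

\subsection{The formula}

\begin{thm}\label{dimension}
In the setting of Theorem \ref{global}, suppose that the modules are
irreducible. If $\chi_M\neq1$, the space of conformal blocks is zero. If
$\chi_M=1$, its dimension is
\[
|A^G|\;|A|^{\gamma-1}\prod_{i=1}^n
\bigl(\varepsilon(\nu_i)\,|(1-\nu_i)A|\bigr)^{1/2}.
\]
For any $\Omega_2,\dots,\Omega_n$, the case $\chi_M=1$ occurs for some $\Omega_1$.
\end{thm}

\begin{proof}
The last assertion follows from Lemma \ref{tau}, since every character of $A^G$
has the form $e^{2\pi i\la\mu,\cdot\ra}$ with $\mu\in L^*$. Let $\Xi$ be the set
of neutral charges of $\Omega$. If $\Xi$ is empty, then $\cT=0$ and
$\chi_M\ne1$. So assume that $\Xi$ is not empty. We use the exact sequence of the
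pair $(C,\partial C)$,
\begin{equation}\label{les}
0\to L^G\to\bigoplus_iL^{\nu_i}\to H_1(C;\cL)\to\Lambda\to
\bigoplus_iL_{\nu_i}\to L_G\to0 .
\end{equation}
Let $\delta$ be the order of the cokernel of
$\bigoplus_i\tors L_{\nu_i}\to\tors L_G$.

{\it Step 1: counting theta functions.} The set $\Xi$ is a torsor under the
preimage of $\tors L_G$ in $\bigoplus_iL_{\nu_i}$, taken modulo torsion. The
group $\Lambda/\Lambda_0$ acts freely on $\Xi$, and by (\ref{les}) it has
$\delta$ orbits. An element of $\cT^\Lambda$ is the same as a solution of
(\ref{quasi}) for one $\lambda$ in each orbit.

Such a solution takes values in $(\Omega_\lambda^*)^\TT$, and it is a section of
a vector bundle on $E/\bar\Lambda_0$ with this fiber. Pass to a sublattice of
finite index on which $\operatorname{Im}H$ is integral. There the
$\varrho_\lambda(\mathbf c)$ commute, so they can be simultaneously
triangularized. The pulled-back bundle is thus an iterated extension of line
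bundles with Hermitian form $H$. Since $H$ is positive definite, each of these
has no higher cohomology, and its Euler characteristic is the Pfaffian of
$\operatorname{Im}H$ on the sublattice. The cohomology of the original bundle
is a direct summand of that of its pullback, and Euler characteristics are
multiplied by the degree of the covering. Therefore
\begin{equation}\label{count1}
\dim\cT^\Lambda=\Pf\cdot\sum_{\lambda\in\Xi/\Lambda}\dim\Omega_\lambda^\TT,
\end{equation}
where $\Pf$ is the absolute value of the Pfaffian of the intersection form on
$\bar\Lambda_0$. (It is $1$ if $E=0$.)

{\it Step 2: averaging over the torsion.} By (\ref{pi0}), the sum in
(\ref{count1}) is the average over $\xi\in\pi_0(\TT)$ of
\[
\sum_{\lambda\in\Xi/\Lambda}\operatorname{tr}(\tau(\xi)|\Omega_\lambda).
\]
For $\alpha\in L$ orthogonal to $\h^G$, translation by $\alpha[1]$ permutes
$\Xi/\Lambda$. By (\ref{tauU}), it multiplies each trace by
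$e^{2\pi i\la\xi,\alpha\ra}$. So the sum of the traces vanishes unless
$\xi\in L^*+\h_\R^G$, that is, unless $\xi$ lies in the image of $A^G$ in
$\pi_0(\TT)$. This image has order $|A^G|/[(L^*)^G:L^G]$, and it acts by
$\chi_M$. Hence $\dim\cT^\Lambda=0$ if $\chi_M\ne1$. If $\chi_M=1$, then
\begin{equation}\label{count2}
\dim\cT^\Lambda=\frac{\Pf\cdot\delta\,|A^G|\,\prod_id_i}
{|\tors\Lambda|\,[(L^*)^G:L^G]}.
\end{equation}

{\it Step 3: the Pfaffian.} For a homomorphism with finite kernel and cokernel,
let $q$ be the order of the cokernel divided by the order of the kernel. This
number is multiplicative in compositions and in exact sequences. If a group is
constructed functorially from $L$, we write $q$ of that group for the $q$ of the
map induced by $L\to L^*$. For example, $q(L^G)=[(L^*)^G:L^G]$.

Let $I\subset\Lambda$ be the image of $H_1(C;\cL)$, and let $I^*$ be the
corresponding group for $\cL^*$. Cellular chains give
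$q(L_G)/q(H_1(C;\cL))=|A|^{2-2\gamma-n}$. So (\ref{les}) gives
\begin{equation}\label{qI}
q(I)=|A|^{2\gamma-2+n}\,q(L_G)\,q(L^G)\Big/\prod_iq(L^{\nu_i}).
\end{equation}
The group $\TT$ is the Pontryagin dual of $(L^*)_G$, so
$|\tors(L^*)_G|=|\tors\Lambda|$ by (\ref{pi0}). Modulo torsion, $L_G$ and
$(L^*)_G$ are the lattices dual to $(L^*)^G$ and $L^G$. Hence
\begin{equation}\label{qLG}
q(L_G)\,|\tors L_G|=q(L^G)\,|\tors\Lambda| .
\end{equation}

The lattice $\bar\Lambda_0$ is primitive in $\Lambda/\tors\Lambda$. By
Poincar\'e--Lefschetz duality, its dual lattice for the intersection form is
therefore $I^*/\tors I^*$. So $\Pf^2$ is the covolume of $\bar\Lambda_0$ divided
by that of $I^*/\tors I^*$. We compare both lattices with $I$.

By (\ref{pi0}) for $\cL^*$, the torsion subgroup of $H_1(C,\partial C;\cL^*)$ is
$\pi_0((\h_\R/L^*)^G)$, which is the character group of $\tors L_G$. The class of
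$\xi$ lies in $I^*$ exactly when $(1-\nu_i)\xi\in(1-\nu_i)L^*$ for all $i$. This
says that $\xi$ is trivial on each group $\tors L_{\nu_i}=N_i/(1-\nu_i)L$. Thus
$|\tors I^*|=\delta$, and the map $I\to I^*/\tors I^*$ has $q=q(I)/\delta$.

The map $I\to\bar\Lambda_0$ has $q=[\Lambda_0:I]/|\tors\Lambda|$. By (\ref{les}),
$\Lambda_0/I$ is the kernel of $\bigoplus_i\tors L_{\nu_i}\to\tors L_G$, so
\[
[\Lambda_0:I]=\delta\prod_i|\tors L_{\nu_i}|\Big/|\tors L_G| .
\]
Dividing the two values of $q$ and using (\ref{qI}) and (\ref{qLG}), we get
\begin{equation}\label{Pf}
\Pf^2=\frac{|A|^{2\gamma-2+n}\,q(L^G)^2\,|\tors\Lambda|^2}
{\delta^2\prod_iq(L^{\nu_i})\,|\tors L_{\nu_i}|}.
\end{equation}

{\it Step 4: conclusion.} The map $1-\nu_i$ sends $A^{\nu_i}$ onto
$R_i/(1-\nu_i)L$, with kernel of order $q(L^{\nu_i})$. By Lemma \ref{vacuum}(b),
\[
\frac{d_i^2}{q(L^{\nu_i})\,|\tors L_{\nu_i}|}
=\frac{\varepsilon(\nu_i)}{q(L^{\nu_i})\,[R_i:(1-\nu_i)L]}
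=\frac{\varepsilon(\nu_i)}{|A^{\nu_i}|}.
\]
Together with (\ref{count2}) and (\ref{Pf}), this gives
\[
(\dim\cT^\Lambda)^2=|A^G|^2\,|A|^{2\gamma-2+n}
\prod_i\frac{\varepsilon(\nu_i)}{|A^{\nu_i}|}.
\]
Since $|A|/|A^{\nu_i}|=|(1-\nu_i)A|$, the theorem follows from Theorem
\ref{global}.
\end{proof}

\begin{cor}
Let $L$ be even. The space of three-point conformal blocks on the sphere, for
irreducible modules twisted by lifts of isometries $\nu_1,\nu_2,\nu_3$ that need
not commute, has dimension
\[
|A^{\nu_1}\cap A^{\nu_2}|\,
\Bigl(\frac{|A|}{|A^{\nu_1}|\,|A^{\nu_2}|\,|A^{\nu_3}|}\Bigr)^{1/2}
\]
if $\chi_M=1$, and is zero otherwise. If $L$ is also unimodular, the space of
conformal blocks of irreducible modules is one-dimensional for every genus,
every number of points and every monodromy in $O(\hat L)$.
\end{cor}

\begin{rema}
Return to the setting of \cite{BHL}, with $L$ a sum of copies of an even lattice
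$K$, and let $G$ permute the copies transitively. This permutation action defines
a connected covering of $X$, of genus $\gamma'$ say. By the Riemann--Hurwitz
formula, (\ref{intro}) equals $|K^*/K|^{\gamma'}$. This is the dimension of a
nonzero space of untwisted $V_K$-conformal blocks on that covering, in agreement
with \cite{G} when $\gamma=0$. For an odd example, take $L=\Z$ with all
$\nu_i=-1$. Then $\varepsilon(\nu_i)=2$, and the dimension is $2^{n/2}$, that of
the spinor module for $n$ fermionic zero modes.
\end{rema}

\end{document}
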